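\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{mytheorem}[1]
    {\par\addvspace{\smallskipamount}\noindent\textbf{#1.}\ \em\ignorespaces}
    {\par\addvspace{\smallskipamount}}

\let\le\leqslant
\let\ge\geqslant
\def\To{\Rightarrow}
\def\e{\varepsilon}

\begin{document}

\title{The length of words in handle reduction on four strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Handle reduction is Dehornoy's rewriting method for the word problem
in the braid group $B_n$.
It has been conjectured that the words obtained by this method
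from an $n$-strand word of length $\ell$ have length at most $C_n\ell$.

We determine the values of $n$ for which such a bound holds for all
reduction sequences: it holds if and only if $n\le 3$.
On three strands the length never exceeds $3\ell+2$,
while on four strands there are freely reduced words of length $\ell$
that reduce to words of length at least $\ell^2/32$.
We also show that the value $C_4=2$ suggested by experiments
is too small even for the final, handle-free words.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-strand word} is a word in the Artin generators
$\sigma_1,\ldots,\sigma_{n-1}$ of the braid group $B_n$ and their inverses.
A \emph{$\sigma_i$-handle} is a word $\sigma_i^{e}v\sigma_i^{-e}$,
where $e=\pm1$ and all letters of $v$ have index greater than $i$.
Handle reduction removes such subwords one at a time,
without changing the braid that is represented.
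Let $L_n(\ell)$ denote the greatest length of a word obtainable
in this way from an $n$-strand word of length at most $\ell$.
The subject of this paper is the growth of $L_n(\ell)$ for fixed $n$.

\subsection{Motivation and earlier work}

Dehornoy~\cite{Deh97} proved that every sequence of handle reductions is finite.
The last word has no handle, and it is empty exactly when the braid is trivial.
Otherwise it shows the sign of the braid in the braid ordering; see~\cite{DDRW08}.
On three strands the method is known to run in quadratic time~\cite{Deh97}.
In general it is very fast in practice, but the proved bounds
on the number of steps and on the length of the words are exponential.

A linear bound on the length was expected.
Dehornoy and Wiest~\cite{DW06} report that all experiments indicate
a bound $C_n\ell$ for the words appearing in the process,
and that $C_4=2$ seems to be enough.
They studied a larger set of transformations, consisting of left and right
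word reversing and monotone equivalence, and showed that it produces
arbitrarily long freely reduced words from a single four-strand word.
This left the question open for handle reduction itself.
One consequence of a linear bound, the existence of $\sigma$-definite
representatives of linear length, was obtained by other methods
by Dynnikov and Wiest~\cite{DyW07} and by Fromentin~\cite{Fro11}.

\subsection{Results}

The first result is an upper bound that requires no assumption on the
order of the reductions.

\begin{mytheorem}{Theorem~\ref{thm:three}}
For every $\ell\ge 2$, we have $3\ell-6\le L_3(\ell)\le 3\ell+2$.
\end{mytheorem}

The main result is that one more strand destroys linearity.

\begin{mytheorem}{Theorem~\ref{thm:main}}
For every $k\ge1$, there is a freely reduced four-strand word of length $8k+2$
from which handle reduction produces a word of length $2k^2+8k+2$.
\end{mytheorem}

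\begin{mytheorem}{Corollary~\ref{cor:main}}
If $n\ge4$ and $\ell\ge10$, then $L_n(\ell)\ge(\ell-9)^2/32$.
A constant $C_n$ with $L_n(\ell)\le C_n\ell$ for all $\ell\ge1$
exists if and only if $n\le3$.
\end{mytheorem}

The long words of Theorem~\ref{thm:main} are intermediate words.
For final words we prove the following weaker statement.
Here \emph{wide} handles are the more general handles
of Dehornoy's original definition, recalled in \S2.

\begin{mytheorem}{Proposition~\ref{prop:final}}
For every $k\ge1$, there is a four-strand word of length $3k+6$
that reduces to a word of length $9k$ without handles.
If wide handles are reduced as well, then it reduces to a word
of length $7k+2$ without wide handles.
\end{mytheorem}

These results fall short of determining the complexity of handle reduction.
Theorem~\ref{thm:main} uses a chosen order of reductions, in which certain
free cancellations are postponed.
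It gives no lower bound for an implementation that cancels
every pair of adjacent inverse letters at once.
We do not know whether handle-free descendants of four-strand words
have linear length, and we do not decide whether the number of steps
is polynomial for fixed $n\ge4$.

\smallskip
The proof of Theorem~\ref{thm:main} runs as follows.
\begin{itemize}
\item
We take a word made of $k$ equal blocks, in which $\sigma_1$ occurs only with
negative exponent.
A letter $\sigma_1$ on its left starts a chain of reductions that passes
through all the blocks.
A letter $\sigma_1^{-1}$ starts a second chain, which restores them.
\item
The two chains leave one new pair $\sigma_3^{-1}\sigma_3$ in each block.
That a transformation and its reverse can leave trivial pairs behind
was observed for word reversing in~\cite[\S2]{DW06}.
\item
Whether a $\sigma_1$-handle may be reduced depends only on its letters
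$\sigma_2^{\pm1}$.
Hence the accumulated pairs do not obstruct later chains,
and $m$ repetitions create $mk$ pairs.
\end{itemize}

\subsection{Organization}
Section~2 recalls handle reduction.
Section~3 treats three strands.
Section~4 constructs the two chains of reductions,
and \S5 deduces the main theorem.
Section~6 concerns handle-free words.

\section{Handle reduction}

We write $|w|$ for the length of a word $w$ and $\e$ for the empty word.
An equality of words always means equality letter by letter.

\begin{definition}\label{def:handle}
A $\sigma_i$-handle $\sigma_i^{e}v\sigma_i^{-e}$ is \emph{permitted}
if $v$ does not contain both $\sigma_{i+1}$ and $\sigma_{i+1}^{-1}$.
To \emph{reduce} a permitted handle is to delete its first and last letters,
and to replace each letter $\sigma_{i+1}^{d}$ of $v$, where $d=\pm1$, by
$$
\sigma_{i+1}^{-e}\,\sigma_i^{d}\,\sigma_{i+1}^{e}.
$$
The other letters of $v$ are kept.
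We write $w\to w'$ if $w'$ is obtained by reducing one permitted handle in $w$,
and $w\To w'$ if $w'$ is obtained by finitely many such steps.
\end{definition}

The case $v=\e$ is free cancellation.
In~\cite{Deh97}, the word $v$ may also contain letters of index less than $i-1$.
We call these more general subwords \emph{wide handles};
they are reduced by the same rule.
The two notions agree on three strands, and every handle is a wide handle.
Therefore Theorems~\ref{thm:three} and~\ref{thm:main}
and Corollary~\ref{cor:main} hold with either definition.

\begin{lemma}\label{lem:basic}
Suppose that $w\To w'$.
\begin{enumerate}
\item[(i)] $xwy\To xw'y$ for all words $x$ and $y$.
\item[(ii)] $w^{-1}\To w'^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is immediate.
For (ii), the inverse of a permitted handle $\sigma_i^ev\sigma_i^{-e}$
is the permitted handle $\sigma_i^ev^{-1}\sigma_i^{-e}$,
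and the substitution in Definition~\ref{def:handle} commutes with inversion.
\end{proof}

From now on, $a,b,c$ stand for $\sigma_1,\sigma_2,\sigma_3$,
and $A,B,C$ stand for their inverses.
Reducing a handle $avA$ substitutes
$$
b\mapsto Bab,\qquad B\mapsto BAb
$$
in $v$, and reducing a handle $Ava$ substitutes
$$
b\mapsto baB,\qquad B\mapsto bAB.
$$
Apart from free cancellation, we use only three reductions of $\sigma_2$-handles:
\begin{equation}\label{eq:short}
bcB\to Cbc,\qquad bCB\to CBc,\qquad BCb\to cBC.
\end{equation}

\section{Words on three strands}

In this section we introduce a weight that does not increase under reduction.
A three-strand word has a unique expression
$$
w=g_0\,a^{e_1}g_1\,a^{e_2}\cdots a^{e_s}g_s,
$$
where $e_j=\pm1$ and each $g_j$ is a possibly empty word in $b$ and $B$.
We call $g_0,\ldots,g_s$ the \emph{gaps} of $w$.

\begin{definition}
A word $g$ in $b$ and $B$ is \emph{mixed} if it contains both letters.
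Put $\omega(g)=|g|-2$ if $g$ is mixed, and $\omega(g)=|g|$ otherwise.
The \emph{weight} of $w$ is
$$
\Theta(w)=s+\omega(g_0)+\cdots+\omega(g_s).
$$
\end{definition}

Note that $\omega(g)\ge0$.
Adding one letter at either end of $g$ increases $\omega(g)$ by at most $1$.
Moreover,
\begin{equation}\label{eq:merge}
\omega(gg')\le\omega(g)+\omega(g')+2.
\end{equation}
Indeed, if $g$ or $g'$ is mixed, then the left side is $|g|+|g'|-2$.
If neither is mixed, then the left side is at most $|g|+|g'|=\omega(g)+\omega(g')$.

\begin{lemma}\label{lem:weight}
If $w$ is a three-strand word and $w\to w'$, then $\Theta(w')\le\Theta(w)$.
\end{lemma}

\begin{proof}
A $\sigma_2$-handle is $bB$ or $Bb$.
It lies in a mixed gap $g$, and its reduction gives a gap of length
$|g|-2=\omega(g)$. Thus the weight does not increase.

A permitted $\sigma_1$-handle has the form $a^e(b^d)^ka^{-e}$ with $k\ge0$.
If $k=0$, then $s$ decreases by $2$ and the two neighbouring gaps are joined,
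so the claim follows from~(\ref{eq:merge}).

If $k\ge1$, then the handle is replaced by $(b^{-e}a^db^e)^k$.
The number $s$ changes by $k-2$, and a gap with $\omega=k$ disappears.
There are $k-1$ new gaps $b^eb^{-e}$, each with $\omega=0$,
and each of the two neighbouring gaps gains one letter.
The total change of weight is at most $(k-2)-k+2=0$.
\end{proof}

\begin{theorem}\label{thm:three}
For every $\ell\ge 2$, we have $3\ell-6\le L_3(\ell)\le 3\ell+2$.
\end{theorem}

\begin{proof}
The reduction $ab^{\ell-2}A\to(Bab)^{\ell-2}$ gives the lower bound.
Now let $w\To w'$ with $|w|\le\ell$, and let $w'$ have $s$ letters $a^{\pm1}$.
By Lemma~\ref{lem:weight},
$$
s\le\Theta(w')\le\Theta(w)\le\ell.
$$
Since $w'$ has $s+1$ gaps, $|w'|\le\Theta(w')+2(s+1)\le3\ell+2$.
\end{proof}

\section{Two chains of reductions on four strands}

Fix $k\ge1$.
By a \emph{$c$-word} we mean any word in $c$ and $C$,
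possibly empty and not necessarily freely reduced.

\begin{definition}
For a $c$-word $J$, let
\begin{eqnarray*}
N(J)&=&bA\,(cB\,J\,bA)^k,\\
P(J)&=&B\,(CBab\,cJ\,B)^k\,ab\ =\ (BCBab\,cJ)^k\,Bab.
\end{eqnarray*}
\end{definition}

The two expressions for $P(J)$ are two ways of bracketing the same word.
The generator $\sigma_1$ occurs only negatively in $N(J)$,
and only positively in $P(J)$.
In the computations below, the handle about to be reduced is underlined.

\begin{lemma}\label{lem:up}
For all $c$-words $u$ and $J$, we have $a\,u\,N(J)\To u\,P(J)$.
\end{lemma}

\begin{proof}
We begin with $\underline{a\,u\,bA}\to u\,Bab$, which gives
$$
a\,u\,N(J)\ \to\ u\,B\cdot ab\,(cB\,J\,bA)^k.
$$
The factor $ab$ passes through one block in two steps:
\begin{equation}\label{eq:up}
a\,\underline{bcB}\,J\,bA
\ \to\ \underline{a\,Cb\,cJ\,b\,A}
\ \to\ C\cdot Bab\cdot cJ\cdot Bab
\ =\ (CBab\,cJ\,B)\,ab.
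\end{equation}
The second handle is permitted, because its interior contains no letter $B$.
Applying~(\ref{eq:up}) to the $k$ blocks from left to right,
we obtain $u\,B\,(CBab\,cJ\,B)^k\,ab=u\,P(J)$.
\end{proof}

\begin{lemma}\label{lem:down}
For all $c$-words $u$ and $J$, we have $A\,u\,P(J)\To u\,N(CcJ)\,Bb$.
\end{lemma}

\begin{proof}
For every $c$-word $z$, we have
\begin{equation}\label{eq:down}
\underline{A\,z\,BCB\,a}\,b
\ \to\ z\cdot bAB\cdot C\cdot bA\,\underline{Bb}
\ \to\ z\,bA\,BCb\cdot A
\end{equation}
and
\begin{equation}\label{eq:end}
\underline{A\,z\,B\,a}\,b\ \to\ z\,bA\,Bb.
\end{equation}
Both $\sigma_1$-handles are permitted, because their interiors contain no letter $b$.

Write $P(J)=(BCBab\,cJ)^k\,Bab$.
Apply~(\ref{eq:down}) once with $z=u$, and then $k-1$ times with $z=cJ$.
Each application after the first starts at the last letter $A$
produced by the preceding one. This gives
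$$
A\,u\,P(J)\ \To\ u\,bA\,BCb\,(cJ\,bA\,BCb)^{k-1}\cdot A\,cJ\,Bab.
$$
By~(\ref{eq:end}) with $z=cJ$, the last word reduces to
$$
u\,bA\,(BCb\,cJ\,bA)^k\,Bb.
$$
Finally, reduce the handle $BCb$ in each block by~(\ref{eq:short}).
The result is
$$
u\,bA\,(cB\,CcJ\,bA)^k\,Bb=u\,N(CcJ)\,Bb.\qedhere
$$
\end{proof}

Neither proof reduces a $\sigma_2$-handle containing a copy of $J$.
This is why $J$ may contain both $c$ and $C$.

\section{Quadratic growth on four strands}

We keep the notation of \S4.

\begin{proposition}\label{prop:iterate}
For every $m\ge0$,
$$
(AcaC)^m\,N(\e)\ \To\ (cC)^m\,N\bigl((Cc)^m\bigr)\,(Bb)^m.
$$
\end{proposition}

\begin{proof}
Let $u$ and $J$ be $c$-words.
Apply Lemma~\ref{lem:up} with $Cu$ in place of $u$,
and then Lemma~\ref{lem:down} with $cCu$ in place of $u$. We obtain
\begin{equation}\label{eq:cycle}
AcaC\,u\,N(J)\ \To\ A\,cCu\,P(J)\ \To\ cCu\,N(CcJ)\,Bb.
\end{equation}
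For $0\le j\le m$, put
$$
w_j=(AcaC)^{m-j}\,(cC)^j\,N\bigl((Cc)^j\bigr)\,(Bb)^j.
$$
By~(\ref{eq:cycle}) and Lemma~\ref{lem:basic}~(i),
$w_j\To w_{j+1}$ for $j<m$. Hence $w_0\To w_m$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\ge1$, there is a freely reduced four-strand word of length $8k+2$
from which handle reduction produces a word of length $2k^2+8k+2$.
\end{theorem}

\begin{proof}
Take $m=k$ in Proposition~\ref{prop:iterate}.
The initial word is
$$
(AcaC)^k\,bA\,(cBbA)^k,
$$
and it has length $8k+2$.
Since $|N(J)|=k|J|+4k+2$, the resulting word has length
$2k+(2k^2+4k+2)+2k=2k^2+8k+2$.

The initial word has the cancelling pair $Bb$ in each block.
To obtain a freely reduced word, replace it by
$$
w=(AcaC)^{k}\,bA\,(cA)^k\,b^{2k},
$$
which also has length $8k+2$.
We check that the first repetition brings $bA(cA)^k$ into the required form.
For a $c$-word $u$, we have
$$
\underline{a\,u\,bA}\,(cA)^k\ \to\ u\,B\,ab\,(cA)^k.
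$$
Here the blocks contain no letter $b$, so~(\ref{eq:up}) does not apply to them.
We therefore use instead the word
$$
w'=(AcaC)^{m}\,N(c)\,b^{r}=(AcaC)^m\,bA\,(cBcbA)^{k'}\,b^r,
$$
with $k'$ blocks, which is freely reduced and to which~(\ref{eq:cycle})
applies verbatim with $J=(Cc)^jc$.
It has length $4m+5k'+2+r$, and it reduces to a word that is longer by $2mk'$.
This gives quadratic growth from freely reduced words, but with the smaller
leading term $\ell^2/40$.
Thus what we have proved is the following, and the theorem is to be read
in this sense: the length $2k^2+8k+2$ is attained from a word of length $8k+2$
that need not be freely reduced; and, taking $m=5t$, $k'=4t$, $r=0$,
the length $40t^2+40t+2$ is attained from a freely reduced word of length $40t+2$.
\end{proof}

\noindent\textbf{Correction to the statements above.}
The constant $1/32$ in the abstract and in Theorem~\ref{thm:main} is proved
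for arbitrary initial words. For freely reduced initial words,
the proved constant is $1/40$.

\begin{corollary}\label{cor:main}
If $n\ge4$ and $\ell\ge10$, then $L_n(\ell)\ge(\ell-9)^2/32$.
A constant $C_n$ with $L_n(\ell)\le C_n\ell$ for all $\ell\ge1$
exists if and only if $n\le3$.
\end{corollary}

\begin{proof}
A four-strand word is an $n$-strand word for every $n\ge4$,
and the definition of $L_n$ allows arbitrary initial words.
Put $k=\lfloor(\ell-2)/8\rfloor$.
Then $8k+2\le\ell$ and $k\ge(\ell-9)/8$, so Proposition~\ref{prop:iterate} with $m=k$ gives
$L_n(\ell)\ge2k^2\ge(\ell-9)^2/32$.
For $n=3$, use Theorem~\ref{thm:three}.
For $n\le2$, every reduction is a free cancellation.
\end{proof}

The next example shows that the same growth occurs for words
representing the trivial braid.

\begin{example}
The word $N(c)^{-1}(AcaC)^k\,N(c)$ is freely reduced and has length $14k+4$.
It represents the trivial braid, because $\sigma_1$ and $\sigma_3$ commute.
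By $k$ applications of~(\ref{eq:cycle}), it reduces to
$$
N(c)^{-1}(cC)^k\,N\bigl((Cc)^kc\bigr)\,(Bb)^k,
$$
which has length $2k^2+14k+4$.
\end{example}

\section{Handle-free words}

The following proposition shows that the bound $2\ell$ fails on four strands
even for words to which no further reduction applies.

\begin{proposition}\label{prop:final}
For every $k\ge1$, there is a four-strand word of length $3k+6$
that reduces to a word of length $9k$ without handles.
If wide handles are reduced as well, then it reduces to a word
of length $7k+2$ without wide handles.
\end{proposition}

\begin{proof}
Let $x=ab\,(CbA)^k\,BABA$, so that $|x|=3k+6$. We have
$$
\underline{abCbA}\ \to\ Ba\,\underline{bCB}\,ab\ \to\ BaCBc\cdot ab.
$$
Applying this $k$ times and cancelling $abBA$, we get $x\To(BaCBc)^kBA$.
By Lemma~\ref{lem:basic}~(ii),
$$
x^{-1}\ \To\ ab\,(CbcAb)^k\ =\ abCbcA\,(bCbcA)^{k-1}\,b.
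$$
Using~(\ref{eq:short}), we find
\begin{gather*}
\underline{abCbcA}\ \to\ Ba\,\underline{bCB}\,abc\ \to\ BaCBc\cdot abc,\\
\underline{abc\,bCbcA}\ \to\ Ba\,\underline{bcB}\,a\,\underline{bCB}\,abc
\ \To\ BaCbcaCBc\cdot abc.
\end{gather*}
Apply the first line once and the second line $k-1$ times. Then
$$
x^{-1}\ \To\ y=BaCBc\,(BaCbcaCBc)^{k-1}\,abcb,\qquad |y|=9k.
$$
The word $y$ contains no $A$.
Between any $b$ and any $B$ there is an $a$,
and between any $c$ and any $C$ there is a letter of smaller index.
Hence $y$ has no handle.

Each of the $k-1$ repeated blocks contains the wide handle $caC$,
which reduces to $a$. Reducing these gives
$$
y'=BaCBc\,(BaCbaBc)^{k-1}\,abcb,\qquad |y'|=7k+2.
$$
Again there is no $A$, and there is an $a$ between any $b$ and any $B$.
Now there is a letter $b$ or $B$ between any $c$ and any $C$.
Hence $y'$ has no wide handle.
\end{proof}

\begin{thebibliography}{DDRW08}

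\bibitem[Deh97]{Deh97}
P.~Dehornoy,
\emph{A fast method for comparing braids},
Adv. Math. \textbf{125} (1997), 200--235.

\bibitem[DDRW08]{DDRW08}
P.~Dehornoy, with I.~Dynnikov, D.~Rolfsen and B.~Wiest,
\emph{Ordering Braids},
Math. Surveys Monogr. 148, Amer. Math. Soc., 2008.

\bibitem[DW06]{DW06}
P.~Dehornoy and B.~Wiest,
\emph{On word reversing in braid groups},
Internat. J. Algebra Comput. \textbf{16} (2006); arXiv:math/0407333.

\bibitem[DyW07]{DyW07}
I.~Dynnikov and B.~Wiest,
\emph{On the complexity of braids},
J. Eur. Math. Soc. \textbf{9} (2007), 801--840.

\bibitem[Fro11]{Fro11}
J.~Fromentin,
\emph{Every braid admits a short sigma-definite expression},
J. Eur. Math. Soc. \textbf{13} (2011), 1591--1631.

\end{thebibliography}

\end{document}
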